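\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, hyperref}

\title[Positivity and unimodality for Toda eigenfunctions]{Positivity and unimodality for a specialization of Toda eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pos}{{\ge 0}}
\newcommand{\til}[1]{\widetilde{#1}}
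\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
The fermionic recursion attaches to each positive element $\alpha$ of a root lattice a rational function $\J_\alpha(q)$, which is the Hilbert series of a Zastava space. Labelle found a denominator for this function and made four conjectures about its numerator. We prove all four. In every type, the numerator is the Hilbert series of the quotient of the coordinate ring by an explicit regular sequence, so its coefficients are nonnegative. In simply laced types it is the Poincar\'e polynomial of a smooth projective graded quiver variety, so it is unimodal. In type A it is also the Poincar\'e polynomial of the variety proposed by Labelle. We show that this last equality does not in general lift to an isomorphism of graded algebras.
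\end{abstract}

\maketitle

\section{Introduction}

Let $\gf$ be a simple complex Lie algebra, with simple roots $\alpha_i$ indexed by $I=\{1,\ldots,n\}$. We scale the invariant form so that $d_i=\frac{(\alpha_i,\alpha_i)}{2}$ equals $1$ when $\alpha_i$ is short, and we write $i\sim j$ when $i$ and $j$ are adjacent in the Dynkin diagram. Put $Q^\pos=\bigoplus_i\NN\alpha_i$, and write $\beta\le\alpha$ when $\alpha-\beta\in Q^\pos$. Throughout, $\alpha=\sum_i a_i\alpha_i$ is an element of $Q^\pos$ and $|\alpha|=\sum_i a_i$. We use the notation
\[ (x)_a=\prod_{j=1}^a(1-x^j),\qquad (q)_\alpha=\prod_{i\in I}(q^{d_i})_{a_i}.\]
The semisimple case of the results below follows by taking products.

\begin{definition}
The rational functions $\J_\alpha\in\QQ(q)$ are determined by $\J_0=1$ and the fermionic recursion
\begin{equation}\label{eq:fermionic}
\J_\alpha=\sum_{0\le\beta\le\alpha}\frac{q^{(\beta,\beta)/2}}{(q)_{\alpha-\beta}}\,\J_\beta .
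\end{equation}
The \emph{numerator} of $\J_\alpha$ is $H_\alpha=(q)_\alpha^2\,\J_\alpha$.
\end{definition}

These functions are specializations of the coefficients of eigenfunctions of the difference Toda system \cite{FFJMM}. They are also the Hilbert series of the Zastava spaces $Z^\alpha$ \cite{GL,BF,BFtw}. Labelle \cite[Theorems 1.1 and 1.2]{Lab} used quantum groups to prove that $H_\alpha\in\ZZ[q]$, and found a subtraction-free formula for $H_\alpha$ in type A. He then made four conjectures:
\begin{itemize}
\item the coordinate ring of the central fiber $Z^\alpha_0\subseteq Z^\alpha$ has a regular sequence whose degrees account for the denominator \cite[Conjecture 7.1]{Lab};
\item $H_\alpha$ has nonnegative coefficients in every type \cite[Conjecture 7.2]{Lab};
\item $H_\alpha$ is unimodal in simply laced types \cite[Conjecture 7.3]{Lab};
\item in type A, $H_\alpha$ is the Poincar\'e polynomial of a certain smooth projective variety $X_\alpha$ \cite[Conjecture 6.1]{Lab}.
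\end{itemize}
His formula gives the second conjecture in type A, and he proved the fourth when $n\le3$ and when $\alpha$ is the highest root. We know of no later progress on them. In a different direction, Muthiah and Weekes \cite{MW} have related the large $\alpha$ limit of the multivariate Hilbert series to Hua's formula for Kac polynomials.

We prove all four conjectures. The first two follow from the next theorem, proved in Section \ref{sec:positivity}.

\begin{theorem}\label{thm:positivity}
In every type and for every $\alpha\in Q^\pos$, the ring $\CC[Z_0^\alpha]$ contains a regular sequence $(f_{i,j})_{i\in I,\,1\le j\le a_i}$ with $f_{i,j}$ homogeneous of degree $d_ij$. The quotient is a finite-dimensional Gorenstein algebra with Hilbert series $H_\alpha$. In particular,
\[ \J_\alpha\in\frac{1}{(q)_\alpha^2}\,\NN[q].\]
\end{theorem}

The sequence is explicit, and the proof does not use the integrality of $H_\alpha$. It therefore also gives a geometric explanation of the denominator.

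No candidate for $X_\alpha$ was known in types D and E. In Section \ref{sec:quiver} we define, in every simply laced type, a variety $Y_\alpha$ of graded modules over the preprojective algebra, and we prove the following.

\begin{theorem}\label{thm:quiver}
Let $\gf$ be simply laced. Then $Y_\alpha$ is a smooth connected projective variety, and
\[ \sum_m \dim H^m(Y_\alpha,\QQ)\,t^m=H_\alpha(t^2).\]
Consequently $H_\alpha$ is unimodal.
\end{theorem}

This yields a subtraction-free formula for $H_\alpha$ in types A, D and E (Corollary \ref{cor:formula}). Unimodality fails in type $B_2$, by an example of Ma and Zhang recorded in \cite[Section 7]{Lab}. What remains true in the other types is that the coefficients of $H_\alpha$ are the traces of a diagram automorphism on the cohomology of one of these varieties (Theorem \ref{thm:folding}).

\begin{example}
In type $A_2$, the variety $Y_\alpha$ is the Grassmannian of $a_1$-dimensional quotients of $\CC^{a_1+a_2}$, and we recover $H_\alpha=\qbinom{a_1+a_2}{a_1}_q$.
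\end{example}

\begin{example}
Let $\alpha$ be the sum of the simple roots. Then $H_\alpha=1+7q+7q^2+q^3$ in type $D_4$ and $H_\alpha=1+q+q^2+q^3$ in type $G_2$. So in type $D_4$ the variety $Y_\alpha$ is a threefold with second Betti number $7$, and triality acts on its $H^2$ with trace $1$.
\end{example}

The variety $X_\alpha$ is defined differently from $Y_\alpha$, and needs its own argument. We give it in Section \ref{sec:typeA}.

\begin{theorem}\label{thm:typeA}
In type $A_n$, the Poincar\'e polynomial of $X_\alpha$ is $H_\alpha(t^2)$ for all $n$ and all $\alpha\in Q^\pos$.
\end{theorem}

Theorems \ref{thm:positivity} and \ref{thm:typeA} provide two graded algebras with Hilbert series $H_\alpha$. By analogy with Hikita's conjecture, Labelle \cite[Section 7]{Lab} suggested that they might be isomorphic for a suitable choice of regular sequence. We show in Section \ref{sec:comparison} that this fails.

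\begin{theorem}\label{thm:no-iso}
Let $\alpha$ be the highest root in type $A_n$, with $n\ge4$. No quotient of $\CC[Z^\alpha_0]$ by a regular sequence of $n$ elements of degree $1$ is isomorphic to $H^\bullet(X_\alpha,\CC)$ as a graded algebra, where $H^{2m}$ is placed in degree $m$.
\end{theorem}

\begin{remark}
Two separate ideas are involved. For Theorem \ref{thm:positivity}, we show that a well chosen point of the flag variety lies on no affine line that avoids the Schubert divisors and the opposite Schubert divisors. This rests on a leading term computation of Knutson \cite{Knu}. For Theorems \ref{thm:quiver} and \ref{thm:typeA}, we write $H_\alpha(q^{-1})$ as an expectation over random $p$-adic lattices (Section \ref{sec:random}) and compare it with a point count. The comparison uses Weil's $p$-adic measure \cite{Weil}, in the spirit of Batyrev \cite{Bat}.
\end{remark}

\section{Geometric interpretation}\label{sec:geometry}

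We recall the Pl\"ucker description of $Z^\alpha$. Outside simply laced types, $Z^\alpha$ means the twisted Zastava space of \cite{BFtw}.

If $\gf$ is simply laced, let $G$ be the corresponding simply connected group and let $\sigma=1$. If $\gf$ has type $B_n$, $C_n$, $F_4$ or $G_2$, let $G$ be simply connected of type $D_{n+1}$, $A_{2n-1}$, $E_6$ or $D_4$ respectively, and let $\sigma$ be a pinned automorphism of order $d=\max_i d_i$. Let $I'$ be the vertex set of the diagram of $G$. The $\sigma$-orbits in $I'$ are indexed by $I$, and the orbit $i$ has $d/d_i$ elements.

For $k\in I'$, let $V(\omega_k)$ be the fundamental representation, $v_k$ a highest weight vector, and $v_k^*$ the weight covector with $\langle v_k^*,v_k\rangle=1$. Put $v=(v_k)_{k\in I'}$. We also write $\sigma$ for the isomorphism $V(\omega_k)\to V(\omega_{\sigma k})$ that intertwines $\sigma$ and sends $v_k$ to $v_{\sigma k}$. Fix a primitive $d$-th root of unity $\zeta$.

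The space $Z^\alpha$ is the reduced affine variety of tuples of polynomials $\phi_k\in V(\omega_k)[u]$, $k\in I'$, such that:
\begin{itemize}
\item $\phi_k(0)=v_k$, and $\deg\phi_k\le d_ia_i$ if $k$ lies in the orbit $i$;
\item $(\phi_k(u))_k\in\overline{G\cdot v}$ for all $u\in\CC$ (the Pl\"ucker relations);
\item $\phi_{\sigma k}(u)=\sigma\phi_k(\zeta u)$.
\end{itemize}
Here $u=0$ is the base point of the quasimap. The ring $\CC[Z^\alpha]$ is graded by giving degree $j$ to the coefficients of $u^j$. We use the following results of Braverman and Finkelberg. See \cite[Theorems 1.2 and 1.5]{BF} for the simply laced types and \cite{BFtw} for the others.

\begin{theorem}\label{thm:BF}
The variety $Z^\alpha$ is irreducible of dimension $2|\alpha|$ and Gorenstein, hence Cohen--Macaulay. The Hilbert series of $\CC[Z^\alpha]$ is $\J_\alpha$.
\end{theorem}

For $g\in G^\sigma$, put $P_k^g(u)=\langle v_k^*,g\phi_k(u)\rangle$. The third condition above gives
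\begin{equation}\label{eq:twist}
P^g_{\sigma k}(u)=P^g_k(\zeta u).
\end{equation}
Choose one vertex $k$ in each orbit $i$. By \eqref{eq:twist}, $P_k^g$ is a polynomial in $u^{d_i}$, so we can write
\[ P_k^g(u)=\langle v_k^*,gv_k\rangle+\sum_{j=1}^{a_i}f^g_{i,j}\,u^{d_ij}.\]
The function $f^g_{i,j}\in\CC[Z^\alpha]$ is homogeneous of degree $d_ij$. For $g=1$ these functions are the coordinates of the factorization map, and the central fiber is given by $\CC[Z_0^\alpha]=\CC[Z^\alpha]/(f^1_{i,j})$.

\section{Positivity}\label{sec:positivity}

We look for an element $g$ such that the $f^1_{i,j}$ and $f^g_{i,j}$ have no common zero other than the origin. We need two lemmas.

\begin{lemma}\label{lem:rigid}
Give the variables $t_1,\ldots,t_\ell$ integer weights $w_1,\ldots,w_\ell$. Let $F\in\ZZ[t_1,\ldots,t_\ell]$ be the sum of $t_1\cdots t_\ell$ and terms of strictly smaller weight. Let $t(u)\in\CC[u]^\ell$ satisfy $t_k(0)=2^{-w_k}$ for all $k$. If $F(t(u))$ is constant, then $t(u)$ is constant.
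\end{lemma}

\begin{proof}
Put $\gamma_k(u)=2^{w_k}t_k(u)$, so that $\gamma_k(0)=1$. The hypothesis on $F$ gives
\begin{equation}\label{eq:mod2}
2^{\sum w_k}F(t(u))=\gamma_1(u)\cdots\gamma_\ell(u)+2F'(\gamma(u))
\end{equation}
for some polynomial $F'$ with integer coefficients. Extend the $2$-adic valuation to a valuation $\op{val}$ on $\CC$, for instance through a field isomorphism $\CC\cong\overline{\QQ}_2$.

Suppose that some $\gamma_k$ is nonconstant. Among the nonzero terms $cu^j$ with $j\ge1$ in all the $\gamma_k$, choose one that minimizes $\op{val}(c)/j$, and substitute $c^{-1/j}u$ for $u$. Now all the $\gamma_k$ have coefficients in the valuation ring. Their reductions modulo the maximal ideal are nonzero, and at least one is nonconstant. So the right side of \eqref{eq:mod2} has nonconstant reduction, which is a contradiction.
\end{proof}

Let $N^\pm\subset G$ be the maximal unipotent subgroups and $h$ the Coxeter number of $G$. The two parts of the bipartition of $I'$ are $\sigma$-stable. Let $J_1,\ldots,J_h$ be these two parts, taken alternately. Then
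\[ w_0=\prod_{k\in J_1}s_k\ \cdots\prod_{k\in J_h}s_k\]
is a reduced expression for the longest element \cite[Chapter V, \S6, Exercise 2]{Bou}. Let $z_k(t)$ be the image of $\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$ under the homomorphism $\op{SL}_2\to G$ attached to $k$, and put
\[ \mathbf z(t)=\prod_{k\in J_1}z_k(t_{1,k})\ \cdots\prod_{k\in J_h}z_k(t_{h,k}),\qquad \dot w_0=\mathbf z(0).\]
The factors within one block commute. The map $\mathbf z$ is the usual Bott--Samelson isomorphism from affine space onto $N^+\dot w_0=\dot w_0N^-$.

The next lemma is a form of Knutson's computation \cite{Knu}. We include the proof because we need the weights to be $\sigma$-invariant.

\begin{lemma}\label{lem:leading}
There are positive integers $w_1,\ldots,w_h$ with the following property. If $t_{b,k}$ has weight $w_b$, then
\[ F(t)=\prod_{k\in I'}\langle v_k^*,\mathbf z(t)v_k\rangle\]
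is the sum of $\prod_{b,k}t_{b,k}$ and terms of strictly smaller weight. The coefficients of $F$ are integers.
\end{lemma}

\begin{proof}
Let $\mathbf z_b$ be the product of the first $b$ blocks and put $F_{b,k}=\langle v_k^*,\mathbf z_bv_k\rangle$, so that $F_{0,k}=1$. We have $z_l(t)v_k=v_k$ for $l\ne k$, and $z_k(t)v_k=tv_k+z_k(0)v_k$. Hence $F_{b,k}=F_{b-1,k}$ if $k\notin J_b$, and
\[ F_{b,k}=t_{b,k}F_{b-1,k}+\langle v_k^*,\mathbf z_{b-1}z_k(0)v_k\rangle\qquad\text{if }k\in J_b.\]
The last term involves only variables from earlier blocks. Its coefficients are integers, because $\mathbf z_{b-1}$ is defined over $\ZZ$ on the Chevalley lattice generated by $v_k$.

Choose the $w_b$ successively, with $w_b$ larger than the weight of every monomial in these last terms. By induction, $F_{b,k}$ is the product of the variables $t_{b',k}$ with $b'\le b$ and $k\in J_{b'}$, plus terms of smaller weight. Multiplying the $F_{h,k}$ gives the result.
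\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positivity}]
Let $g=\mathbf z(t^0)$, where $t^0_{b,k}=2^{-w_b}$. This element is fixed by $\sigma$, and it does not depend on $\alpha$. Let $\phi\in Z^\alpha$ be a common zero of all the $f^1_{i,j}$ and $f^g_{i,j}$. By \eqref{eq:twist}, the polynomials $P_k^1$ and $P_k^g$ are constant for every $k\in I'$.

In particular $\langle v_k^*,\phi_k(u)\rangle=1$ for all $k$ and $u$. The locus in $\overline{G\cdot v}$ where every $v_k^*$ equals $1$ is the orbit $N^-v\cong N^-$. So $\phi_k(u)=\nu(u)v_k$ for a morphism $\nu\colon\Aff^1\to N^-$ with $\nu(0)=1$. Since $g\nu(u)\in\dot w_0N^-$, there is a polynomial curve $t(u)$ with $g\nu(u)=\mathbf z(t(u))$ and $t(0)=t^0$. Moreover
\[ F(t(u))=\prod_k\langle v_k^*,g\nu(u)v_k\rangle=\prod_kP_k^g(u)\]
is constant. By Lemmas \ref{lem:rigid} and \ref{lem:leading}, $t(u)$ is constant. Therefore $\nu=1$, and $\phi$ is the origin of $Z^\alpha$.

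The $2|\alpha|$ functions $f^1_{i,j}$ and $f^g_{i,j}$ thus form a homogeneous system of parameters. By Theorem \ref{thm:BF}, they form a regular sequence in any order, and the quotient is a finite-dimensional Gorenstein algebra. Its Hilbert series is $\J_\alpha\prod_{i,j}(1-q^{d_ij})^2=H_\alpha$. We take $f_{i,j}$ to be the image of $f^g_{i,j}$ in $\CC[Z_0^\alpha]$.
\end{proof}

\section{Probabilistic interpretation}\label{sec:random}

From here through Section \ref{sec:typeA}, $K$ is a finite unramified extension of $\QQ_p$, with ring of integers $\Oc$ and residue field $\FF_q$. We put $r=q^{-1}$. Indices of lattices are cardinalities of quotients.

Let $L$ be an $\Oc$-lattice of rank $a$. A \emph{random sublattice} $L^-\subseteq L$ is the image of a Haar-random endomorphism of $L$. A \emph{random superlattice} $L^+\supseteq L$ is the dual of a random sublattice of the dual lattice $L^\vee$. For lattices $N\subseteq L\subseteq\Lambda$ of rank $a$, we have
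\begin{equation}\label{eq:containment}
\Pr(L^-\subseteq N)=[L:N]^{-a},\qquad \Pr(L^+\supseteq\Lambda)=[\Lambda:L]^{-a}.
\end{equation}
Conditioned on these events, $L^-$ is a random sublattice of $N$ and $L^+$ is a random superlattice of $\Lambda$. In particular, $\Pr(L^-=N)=(r)_a[L:N]^{-a}$.

A finite $\Oc$-module $C$ has \emph{type} $\lam$ if $C\cong\bigoplus_j\Oc/p^{\lam_j}$. Write $\lam'$ for the transposed partition and $\langle\lam,\mu\rangle=\sum_{m\ge1}\lam'_m\mu'_m$. If $C$ and $C'$ have types $\lam$ and $\mu$, then \cite[Chapter II]{Mac}
\[ |\Hom(C,C')|=q^{\langle\lam,\mu\rangle},\qquad |\op{Aut}C|=q^{\langle\lam,\lam\rangle}\prod_{m\ge1}(r)_{\lam'_m-\lam'_{m+1}}.\]
We write $\Sur(C,C')$ for the number of surjections $C\to C'$. For $\lam'_1\le a$, there are $|C|^a(r)_a/(r)_{a-\lam'_1}$ surjections $L\to C$. Dividing by $|\op{Aut}C|$ counts the sublattices with quotient $C$, and we get the formula of Friedman and Washington \cite{FW}:
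\begin{equation}\label{eq:FW}
\Pr(L/L^-\text{ has type }\lam)=\frac{(r)_a^2\,r^{\langle\lam,\lam\rangle}}{\prod_{m\ge0}(r)_{\lam'_m-\lam'_{m+1}}},\qquad\text{where }\lam'_0=a.
\end{equation}
By duality, the type of $L^+/L$ has the same law.

\begin{proposition}\label{prop:expectation}
Let $\Oc_i$ be the unramified extension of $\Oc$ of degree $d_i$. Let $\lam^i$, $i\in I$, be independent random partitions, where $\lam^i$ has the law \eqref{eq:FW} for an $\Oc_i$-lattice of rank $a_i$. Then
\[ H_\alpha(q^{-1})=\EE\Bigl[q^{-\sum_{i<j}(\alpha_i,\alpha_j)\langle\lam^i,\lam^j\rangle}\Bigr].\]
In simply laced types this reads
\begin{equation}\label{eq:hom}
H_\alpha(q^{-1})=\EE\prod_{i<j,\ i\sim j}|\Hom(C_i,C_j)|,
\end{equation}
where each $C_i$ may be taken to be $L_i/L_i^-$ or $L_i^+/L_i$, for a lattice $L_i$ of rank $a_i$, independently for different $i$.
\end{proposition}

\begin{proof}
Put $\beta_0=\alpha$ and $\beta_m=\sum_i(\lam^i)'_m\,\alpha_i$ for $m\ge1$. By \eqref{eq:FW}, the expectation equals $(r)_\alpha^2S_\alpha$, where
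\[ S_\alpha=\sum_{\alpha=\beta_0\ge\beta_1\ge\cdots}\ \prod_{m\ge1}\frac{r^{(\beta_m,\beta_m)/2}}{(r)_{\beta_{m-1}-\beta_m}}\]
and the sum runs over chains in $Q^\pos$ that are eventually zero. This is the fermionic sum of \cite{FFJMM}. It converges: there are finitely many possibilities for the set of values of a chain, and the repetitions of a value $\beta\ne0$ contribute a geometric series of ratio $r^{(\beta,\beta)/2}<1$. Grouping the chains according to $\beta_1$ shows that $S_\alpha$ satisfies \eqref{eq:fermionic} evaluated at $r$. Since $S_0=1$, we get $S_\alpha=\J_\alpha(r)$.
\end{proof}

We now recall how to express a point count as an integral. Let $X$ be a smooth projective $\Oc$-scheme and $\mathcal L$ a line bundle on it. A point $x\in X(K)$ extends uniquely to an $\Oc$-point. This gives a lattice in the fiber $\mathcal L_x$, and we let $\|\cdot\|$ be the norm on $\mathcal L_x$ whose unit ball is that lattice. These norms are multiplicative under tensor products.

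\begin{lemma}\label{lem:weil}
Suppose that $X$ has irreducible generic fiber and contains an open subscheme $U\cong\Aff^e_\Oc$. Let $s$ be a nowhere vanishing section of $\omega_X^{-1}$ over $U$. Then
\[ q^{-e}\,\#X(\FF_q)=\int_{U(K)}\|s(x)\|\,dx,\]
where $dx$ is the Haar measure for which $U(\Oc)$ has volume $1$.
\end{lemma}

\begin{proof}
Local generators $\eta$ of $\omega_X$ define measures $|\eta|$, which glue to Weil's measure on $X(\Oc)$. Each residue disc has mass $q^{-e}$ \cite[\S2.2]{Weil}, and the complement of $U(K)$ has measure zero. The units on $U$ are constants, so $s^{-1}=c\,dx_1\wedge\cdots\wedge dx_e$ with $c\in\Oc^\times$. If $s^{-1}=f\eta$ near $x$, then $|\eta|=|f|^{-1}dx=\|s(x)\|\,dx$.
\end{proof}

Our varieties, bundles and isomorphisms are defined over $\QQ$, so they extend over $\ZZ[1/N]$ for some $N$. We always take $p$ prime to $N$.

\begin{lemma}\label{lem:betti}
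Let $X$ be a smooth projective geometrically connected variety of dimension $e$ over $\QQ$, with good reduction at $p$. Suppose that $q^{-e}\#X(\FF_q)=H_\alpha(q^{-1})$ for every power $q$ of $p$. Then $X(\CC)$ has Poincar\'e polynomial $H_\alpha(t^2)$, and all eigenvalues of the $q$-Frobenius on $H^{2m}$ equal $q^m$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:positivity}, $H_\alpha$ is a polynomial. By Deligne's theorem \cite{Del}, Frobenius eigenvalues from different cohomological degrees have different absolute values, so they cannot cancel in the Lefschetz trace formula. Hence the odd cohomology vanishes, the eigenvalues are as stated, and $\dim H^{2e-2m}$ is the coefficient of $q^m$ in $H_\alpha$. Poincar\'e duality finishes the proof.
\end{proof}

\section{Topological interpretation}\label{sec:quiver}

Assume for now that $\gf$ is simply laced. Fix a bipartition $I=I_0\sqcup I_1$ of the diagram, and put $\e(k)=\e$ for $k\in I_\e$. Let $h$ be the Coxeter number and $k\mapsto k^*$ the involution induced by $-w_0$.

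Let $\Pi$ be the preprojective algebra over $\QQ$, graded by path length. Since the diagram is bipartite, a $\Pi$-module is a collection of spaces $C_k$ and maps $B_{lk}\colon C_k\to C_l$, for $k\sim l$, satisfying
\begin{equation}\label{eq:preproj}
\sum_{l\sim k}B_{kl}B_{lk}=0\qquad(k\in I).
\end{equation}
Write $1_k$ for the vertex idempotents. We use two standard facts; see \cite[Theorem 2.3]{MOV} and \cite{EE}.
\begin{enumerate}
\item[($\Pi$1)] The matrix with entries $\sum_m\dim(1_l\Pi_m1_k)\,t^m$ is $(1-At+t^2)^{-1}(1+Pt^h)$, where $A$ is the adjacency matrix and $P$ is the permutation matrix of $k\mapsto k^*$.
\item[($\Pi$2)] The algebra $\Pi$ is Frobenius with top degree $h-2$. The space $1_l\Pi_{h-2}1_k$ is a line if $l=k^*$ and is zero otherwise. The multiplication
\[1_{k^*}\Pi_{h-2-m}1_l\times1_l\Pi_m1_k\longrightarrow1_{k^*}\Pi_{h-2}1_k\]
is a perfect pairing.
\end{enumerate}
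For a graded module $C$, we write $C_{k,m}=1_kC_m$.

\begin{definition}
Let $V_k=\QQ^{a_k}$. For $\e\in\{0,1\}$, let
\[ M^\e=\bigoplus_{k\in I_\e}\Pi1_k\otimes V_k,\]
graded so that its generators lie in degree $\e$. Put $M=M^0\oplus M^1$ and $c_{k,m}=\dim M^0_{k,m}$. We define $Y_\alpha$ to be the projective scheme of graded quotient modules $C$ of $M$ with $\dim C_{k,m}=c_{k,m}$ for all $k$ and $m$.
\end{definition}

This is one of Nakajima's graded quiver varieties \cite{Nak1}, presented as a quiver Grassmannian as in \cite{ST}. Smoothness and connectedness of such varieties are due to Nakajima. We give the short proofs in our case, since we also need the canonical bundle. Let $\Cc_{k,m}$ be the tautological quotient bundles.

\begin{proposition}\label{prop:Y}
The scheme $Y_\alpha$ is smooth and geometrically connected. The locus $U$ where $M^0\to C$ is an isomorphism is open, and
\[ U\cong\bigoplus_{i\in I_0,\ j\sim i}\Hom(V_j,V_i).\]
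The anticanonical bundle is
\begin{equation}\label{eq:KY}
\omega^{-1}_{Y_\alpha}\cong\bigotimes_{j\in I_1}(\det\Cc_{j,1})^{a_j}\otimes\bigotimes_{i\in I_0}(\det\Cc_{i^*,h-2})^{a_i}.
\end{equation}
\end{proposition}

\begin{proof}
We write $[\,\cdot\,]$ for the indicator of a condition. By ($\Pi$1),
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta_{k,m}&:=c_{k,m}-\sum_{l\sim k}c_{l,m-1}+c_{k,m-2}\\
&\phantom{:}=a_k[k\in I_0,\ m=0]+a_{k^*}[k^*\in I_0,\ m=h].
\end{aligned}
\end{equation}

\emph{Smoothness.} A point of $Y_\alpha$, together with bases of the $C_{k,m}$, amounts to maps $B_{lk}$ of degree $1$ satisfying \eqref{eq:preproj} and maps $V_k\to C_{k,\e(k)}$ whose images generate $C$. We claim that the differential of the equations \eqref{eq:preproj} is surjective at every such point.

Using the trace pairing, a linear form on the target of this differential is a collection of maps $\xi_k\colon C_k\to C_k$ of degree $-2$. It vanishes on the image exactly when $\xi_kB_{kl}+B_{kl}\xi_l=0$ for all $k\sim l$. In that case $\ker\xi$ is a submodule. It contains the components of degrees $0$ and $1$, which generate $C$, so $\xi=0$. This proves the claim. Hence $Y_\alpha$ is smooth, and its tangent bundle has the class
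\begin{equation}\label{eq:tangent}
\begin{aligned}
\sum_k\Hom(V_k,\Cc_{k,\e(k)})&+\sum_{k,m}\sum_{l\sim k}\Hom(\Cc_{k,m},\Cc_{l,m+1})\\
&-\sum_{k,m}\op{End}(\Cc_{k,m})-\sum_{k,m}\Hom(\Cc_{k,m},\Cc_{k,m+2})
\end{aligned}
\end{equation}
in $K$-theory, equivariantly for $\prod_k\op{GL}(V_k)$.

\emph{Canonical bundle.} In the determinant of \eqref{eq:tangent}, the exponent of $\det\Cc_{k,m}$ is
\[ a_k[m=\e(k)]+\sum_{l\sim k}(c_{l,m-1}-c_{l,m+1})-c_{k,m-2}+c_{k,m+2}.\]
This equals $a_k[m=\e(k)]-\delta_{k,m}+\delta_{k,m+2}$. Only $0\le m\le h-2$ matters, and in this range \eqref{eq:delta} turns the exponent into
\[ a_k[k\in I_1,\ m=1]+a_{k^*}[k^*\in I_0,\ m=h-2].\]

\emph{Connectedness.} Let $Y^{(m)}$ be the projective scheme of graded quotients of $M/M_{>m}$ having dimensions $c_{k,m'}$ for $m'\le m$. Then $Y^{(0)}$ is a point and $Y^{(h-2)}=Y_\alpha$. For $1\le m\le h-2$, the fiber of the truncation map $Y^{(m)}\to Y^{(m-1)}$ over $C$ is a product over $k$ of Grassmannians. The $k$-th factor parametrizes the $c_{k,m}$-dimensional quotients of
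\[ \op{coker}\Bigl(C_{k,m-2}\to\bigoplus_{l\sim k}C_{l,m-1}\Bigr),\]
with a summand $V_k$ added if $m=\e(k)$. This space has dimension at least $c_{k,m}$, because $\delta_{k,m}=0$. So each truncation map is proper and surjective with connected fibers, and $Y_\alpha$ is geometrically connected.

\emph{The open cell.} A point of $U$ is a quotient map $(1,x)\colon M^0\oplus M^1\to M^0$, where $x\colon M^1\to M^0$ is any graded homomorphism. Such an $x$ is given by maps $V_j\to M^0_{j,1}=\bigoplus_{i\sim j}V_i$ for $j\in I_1$. We denote their components by $x_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quiver}]
Work over $\Oc$, with $p$ large enough that the graded pieces of $\Pi$ are free and that ($\Pi$2) and Proposition \ref{prop:Y} remain valid. Let $L_k=\Oc^{a_k}$. The determinant of $M^0_{k,m}\to\Cc_{k,m}$ is a section $s_{k,m}$ of $\det\Cc_{k,m}$ that does not vanish on $U$. By \eqref{eq:KY}, we can apply Lemma \ref{lem:weil} to
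\[ s=\prod_{j\in I_1}s_{j,1}^{a_j}\prod_{i\in I_0}s_{i^*,h-2}^{a_i}.\]

The $\Oc$-point extending $x\in U(K)$ is the lattice $C=M^0_\Oc+x(M^1_\Oc)$ in $M^0_K$. So $\|s_{k,m}(x)\|$ is the reciprocal of the index of $(M^0_\Oc)_{k,m}$ in $C_{k,m}$. We compute this index in the two cases that occur.

For $j\in I_1$, we have $C_{j,1}=\bigoplus_{i\sim j}L_i+x(L_j)$. The index is $[L_j:N_j(x)]$, where
\[ N_j(x)=\{y\in L_j: x_{ij}y\in L_i\text{ for all }i\sim j\}.\]
For $i\in I_0$, the space $1_{i^*}\Pi_{h-3}1_j$ is dual to $1_j\Pi_11_i$ by ($\Pi$2). This identifies $M^0_{i^*,h-2}$ with $V_i$ and $M^1_{i^*,h-2}$ with $\bigoplus_{j\sim i}V_j$, and under these identifications $x$ acts by the maps $x_{ij}$. The index is $[\Lambda_i(x):L_i]$, where
\[ \Lambda_i(x)=L_i+\sum_{j\sim i}x_{ij}L_j.\]
We conclude that
\begin{equation}\label{eq:density}
\|s(x)\|=\prod_{j\in I_1}[L_j:N_j(x)]^{-a_j}\prod_{i\in I_0}[\Lambda_i(x):L_i]^{-a_i}.
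\end{equation}

Now choose independent random lattices $L_j^-$ for $j\in I_1$ and $L_i^+$ for $i\in I_0$. By \eqref{eq:containment}, the right side of \eqref{eq:density} is the probability that
\begin{equation}\label{eq:event}
x_{ij}L_j^-\subseteq L_i\quad\text{and}\quad x_{ij}L_j\subseteq L_i^+\qquad\text{for all }i\in I_0,\ j\sim i.
\end{equation}
For fixed lattices, the maps $x_{ij}$ that satisfy \eqref{eq:event} form a lattice containing $\Hom(L_j,L_i)$, and the quotient is $\Hom(L_j/L_j^-,L_i^+/L_i)$. We integrate over $x$ first, which is allowed since everything is nonnegative. With $e=\dim Y_\alpha$, Lemma \ref{lem:weil} and \eqref{eq:hom} give
\[ q^{-e}\,\#Y_\alpha(\FF_q)=\EE\prod_{i\in I_0,\ j\sim i}|\Hom(L_j/L_j^-,L_i^+/L_i)|=H_\alpha(q^{-1}).\]
Lemma \ref{lem:betti} now gives the Poincar\'e polynomial. Unimodality follows from the hard Lefschetz theorem.
\end{proof}

Torus localization turns the theorem into a formula. For $k\in I$ and an array $\mathbf b=(b_{l,m})$, consider the variety of graded quotients of $\Pi1_k$ with dimensions $\mathbf b$, where the generator $1_k$ has degree $\e(k)$. Let $p_{k,\mathbf b}\in\NN[q]$ be the generating polynomial of its even Betti numbers. For two arrays, put
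\[ D_k(\mathbf b,\mathbf b')=b'_{k,\e(k)}+\sum_{l,m}b_{l,m}\Bigl(\sum_{l'\sim l}b'_{l',m+1}-b'_{l,m}-b'_{l,m+2}\Bigr).\]

\begin{corollary}\label{cor:formula}
Let $\gf$ be simply laced, and let $k_1,\ldots,k_{|\alpha|}$ be a list in which each $k\in I$ appears $a_k$ times. Then
\[ H_\alpha=\sum_{\mathbf b^1+\cdots+\mathbf b^{|\alpha|}=(c_{k,m})}q^{\sum_{s<t}D_{k_s}(\mathbf b^s,\mathbf b^t)}\prod_sp_{k_s,\mathbf b^s}(q).\]
\end{corollary}

\begin{proof}
The list gives a decomposition $M=\bigoplus_s\Pi1_{k_s}$. Let $\CC^\times$ act on the $s$-th summand with weight $s$. A fixed point of $Y_\alpha$ is a direct sum of quotients of the summands. So the fixed locus is a disjoint union of products of the varieties just introduced, indexed by the tuples $(\mathbf b^s)$. By \eqref{eq:tangent}, the positive weight part of the tangent bundle along such a product has rank $\sum_{s<t}D_{k_s}(\mathbf b^s,\mathbf b^t)$. The result follows from the Bia\l ynicki-Birula decomposition \cite{BB} and Theorem \ref{thm:quiver}.
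\end{proof}

\begin{remark}
For a given $\gf$, only finitely many of the $p_{k,\mathbf b}$ are nonzero, and they do not depend on $\alpha$. Up to normalization, they are the coefficients of the $t$-analogs of $q$-characters of the fundamental modules, which can be computed by Nakajima's algorithm \cite{Nak2}. The localization argument is also his. What is new is that the resulting coefficient of the character of a standard module equals $H_\alpha$.
\end{remark}

Now let $\gf$ have type $B_n$, $C_n$, $F_4$ or $G_2$. Take the diagram of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$ respectively, with an automorphism $\tau$ of order $d=\max_id_i$. This unfolding is dual to that of Section \ref{sec:geometry}: the orbit indexed by $i\in I$ has $d_i$ vertices, and distinct orbits $i$ and $j$ are joined by $-(\alpha_i,\alpha_j)$ edges. Let $\til\alpha$ have coefficient $a_i$ at every vertex of the orbit $i$. The automorphism $\tau$ preserves the bipartition and the relations \eqref{eq:preproj}, so it acts on $Y_{\til\alpha}$.

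\begin{theorem}\label{thm:folding}
With this notation, $H_\alpha(q)=\sum_m\tr\bigl(\tau,H^{2m}(Y_{\til\alpha},\QQ)\bigr)\,q^m$.
\end{theorem}

\begin{proof}
Let $K'/K$ be the unramified extension of degree $d$, with ring of integers $\Oc'$ and Frobenius automorphism $\varphi$. The semilinear automorphism $\theta=\tau\otimes\varphi$ descends $Y_{\til\alpha}\otimes\Oc'$ to a smooth projective $\Oc$-scheme $Y'$. Since $\tau$ acts linearly on $U$, the open cell descends to $U'\cong\Aff^e_\Oc$, with $U'(K)=U(K')^\theta$.

Let $s'$ be a generator of $\omega_{Y'}^{-1}$ on $U'$. Over $\Oc'$ it is a unit multiple of $s$. So for $x\in U'(K)$, the norm $\|s'(x)\|$ is the $d$-th root of the right side of \eqref{eq:density}, computed over $K'$.

A $\theta$-stable family of $\Oc'$-lattices indexed by the orbit $i$ is the same thing as one $\Oc_i$-lattice, and this correspondence preserves the types of quotients. The product of the indices in the family is the $d$-th power of the index over $\Oc_i$. For $x\in U'(K)$, the lattices appearing in \eqref{eq:density} form $\theta$-stable families. Choose independent random $\Oc_i$-lattices, one for each orbit, and let $\lam^i$ be the types of the associated quotients. By \eqref{eq:containment}, $\|s'(x)\|$ is the probability that the corresponding families satisfy \eqref{eq:event}.

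For fixed families, the solutions of \eqref{eq:event} in $U(K')$ form a $\theta$-stable lattice. It contains $U(\Oc')$ with index $q^{dE}$, where
\[ E=-\sum_{i<j}(\alpha_i,\alpha_j)\langle\lam^i,\lam^j\rangle.\]
By descent, its $\theta$-invariant part has volume $q^E$. Lemma \ref{lem:weil} and Proposition \ref{prop:expectation} give $q^{-e}\#Y'(\FF_q)=H_\alpha(q^{-1})$.

On the other hand, $\tau$ commutes with Frobenius, whose eigenvalues on $H^{2m}$ all equal $q^m$ by Lemma \ref{lem:betti}. The traces of $\tau$ are rational, so they agree with those of $\tau^{-1}$. The trace formula therefore gives $\#Y'(\FF_q)=\sum_m\tr(\tau,H^{2m})\,q^m$. By Poincar\'e duality, $\tau$ has the same trace on $H^{2m}$ and on $H^{2e-2m}$. Since $q$ takes infinitely many values, the result follows.
\end{proof}

\section{Labelle's variety in type A}\label{sec:typeA}

In this section $\gf$ has type $A_n$, with the usual numbering. We put $V_i=\QQ^{a_i}$, $V_{[i,j]}=V_i\oplus\cdots\oplus V_j$ and $a_{n+1}=0$.

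\begin{definition}[{\cite[Definition 6.1]{Lab}}]
The scheme $X_\alpha$ parametrizes collections of subspaces $W_{i,j}\subseteq V_{[i,j+1]}$ of dimension $a_i+\cdots+a_j$, for $1\le i\le j\le n-1$, such that $W_{i,j}\subseteq W_{i',j'}$ whenever $i'\le i$ and $j\le j'$.
\end{definition}

We use the following facts from \cite[Proposition 6.1]{Lab} and its proof, which works over $\QQ$. The scheme $X_\alpha$ is smooth, projective and geometrically connected. It is a fiber of a morphism from a variety $\til X_\alpha$ to a partial flag variety, and this morphism is a trivial fibration near that fiber. The variety $\til X_\alpha$ is a tower of Grassmannian bundles, with relative tangent bundles
\begin{equation}\label{eq:tower}
\Hom(W_{i,j}/W_{i,j-1},\,W_{i-1,j}/W_{i,j}),\qquad1\le i\le j\le n,\quad(i,j)\ne(1,n).
\end{equation}
Here $W_{i,i-1}=0$ and $W_{0,j}=V_{[1,j+1]}$, and along $X_\alpha$ we have $W_{i,n}=V_{[i,n]}$.

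\begin{lemma}\label{lem:KX}
Let $\Qc_{i,j}=V_{[i,j+1]}/W_{i,j}$. Then
\[ \omega_{X_\alpha}^{-1}\cong\bigotimes_{j=1}^{n-1}(\det\Qc_{j,j})^{a_j}\otimes(\det\Qc_{1,j})^{a_{j+1}-a_{j+2}}.\]
\end{lemma}

\begin{proof}
The normal bundle of $X_\alpha$ in $\til X_\alpha$ is trivial, so $\omega_{X_\alpha}^{-1}$ is the product of the determinants of the bundles \eqref{eq:tower}. The source in \eqref{eq:tower} has rank $a_j$. The target has rank $b_{i,j}$, where $b_{1,j}=a_{j+1}$ and $b_{i,j}=a_{i-1}$ for $i\ge2$. For $1\le i\le j\le n-1$, the bundle $W_{i,j}$ occurs in the terms indexed by $(i,j)$ and $(i,j+1)$, and in the term $(i+1,j)$ if $i<j$. The exponent of $\det W_{i,j}$ is thus
\[ -a_j-b_{i,j}+b_{i,j+1}+a_j[i<j]=-a_j[i=j]+(a_{j+2}-a_{j+1})[i=1].\]
Finally, $\det\Qc_{i,j}\cong(\det W_{i,j})^{-1}$.
\end{proof}

We also need a symmetry of random lattices.

\begin{lemma}\label{lem:symmetry}
Let $L\subseteq\Lambda$ be lattices of the same rank. Then the types of $\Lambda/L^-$ and $\Lambda^+/L$ have the same law.
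\end{lemma}

\begin{proof}
A finite $\Oc$-module is isomorphic to its dual, so $\Lambda^+/L\cong L^\vee/(\Lambda^+)^\vee$. The lattice $(\Lambda^+)^\vee$ is a random sublattice of $\Lambda^\vee$. By the elementary divisor theorem, the pair $\Lambda^\vee\subseteq L^\vee$ is isomorphic to the pair $L\subseteq\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typeA}]
Let $U\subseteq X_\alpha$ be the open subscheme where every projection $W_{j,j}\to V_j$ is an isomorphism. On $U$, the subspace $W_{j,j}$ is the graph of $-x_j$ for a map $x_j\colon V_j\to V_{j+1}$. Comparing ranks gives $W_{i,j}=W_{i,i}\oplus\cdots\oplus W_{j,j}$. Conversely, any maps $x_j$ define a point of $U$, so $U\cong\bigoplus_j\Hom(V_j,V_{j+1})$.

On $U$, the map $V_{j+1}\to\Qc_{i,j}$ is an isomorphism. Under it, the quotient map $V_{[i,j+1]}\to\Qc_{i,j}$ restricts to $x_j\cdots x_k$ on $V_k$, for $i\le k\le j$. The determinants of these isomorphisms and Lemma \ref{lem:KX} give a generator $s$ of $\omega_{X_\alpha}^{-1}$ on $U$.

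Let $L_j=\Oc^{a_j}$. For $x\in U(K)$, define lattices and finite modules by
\[ \Lambda_1=L_1,\qquad\Lambda_{j+1}=L_{j+1}+x_j\Lambda_j,\qquad D_j=\Lambda_j/L_j.\]
At the $\Oc$-point extending $x$, the bundles $\Qc_{j,j}$ and $\Qc_{1,j}$ give the lattices $L_{j+1}+x_jL_j$ and $\Lambda_{j+1}$. Hence
\[ \|s(x)\|=\prod_{j=1}^{n-1}[L_{j+1}+x_jL_j:L_{j+1}]^{-a_j}\,|D_{j+1}|^{a_{j+2}-a_{j+1}}.\]

We integrate first over the set of $x$ that produce a given sequence $(\Lambda_j)$. This set is defined by separate conditions on the $x_j$: each must map $\Lambda_j$ into $\Lambda_{j+1}$ and induce a surjection $y\colon\Lambda_j\to D_{j+1}$. The maps that induce a given $y$ form a coset of $\Hom(\Lambda_j,L_{j+1})$, which has volume $|D_j|^{-a_{j+1}}$. On this coset, $[L_{j+1}+x_jL_j:L_{j+1}]=|y(L_j)|$. Since $D_1=0$ and $a_{n+1}=0$, the factors $|D_j|^{-a_{j+1}}$ cancel against the factors $|D_{j+1}|^{a_{j+2}}$. With $e=\dim X_\alpha$, Lemma \ref{lem:weil} gives
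\begin{equation}\label{eq:Xcount}
q^{-e}\,\#X_\alpha(\FF_q)=\sum_{(\Lambda_j)}\ \prod_{j=1}^n|D_j|^{-a_j}\prod_{j=1}^{n-1}\ \sum_{y\colon\Lambda_j\twoheadrightarrow D_{j+1}}|y(L_j)|^{-a_j}.
\end{equation}
The outer sum is over all sequences of lattices $\Lambda_j\supseteq L_j$ with $\Lambda_1=L_1$. By \eqref{eq:containment}, $|y(L_j)|^{-a_j}$ is the probability that $y$ vanishes on $L_j^-$. So, by Lemma \ref{lem:symmetry}, the inner sum equals
\[ \EE\,\Sur(\Lambda_j/L_j^-,D_{j+1})=\EE\,\Sur(\Lambda_j^+/L_j,D_{j+1}).\]

Now expand \eqref{eq:hom} with $C_j=L_j^+/L_j$. Sorting homomorphisms by their images gives
\[ |\Hom(C_j,C_{j+1})|=\sum_{L_{j+1}\subseteq\Lambda_{j+1}\subseteq L_{j+1}^+}\Sur(C_j,\Lambda_{j+1}/L_{j+1}).\]
Put $D_{n+1}=0$. By independence of the $L_j^+$, and then by \eqref{eq:containment} and the conditioning property,
\begin{align*}
H_\alpha(q^{-1})&=\sum_{(\Lambda_j)}\ \prod_{j=1}^n\EE\Bigl([L_j^+\supseteq\Lambda_j]\,\Sur(L_j^+/L_j,D_{j+1})\Bigr)\\
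&=\sum_{(\Lambda_j)}\ \prod_{j=1}^n|D_j|^{-a_j}\,\EE\,\Sur(\Lambda_j^+/L_j,D_{j+1}).
\end{align*}
This is the right side of \eqref{eq:Xcount}, and Lemma \ref{lem:betti} completes the proof.
\end{proof}

\section{Comparison of the two algebras}\label{sec:comparison}

Let $\alpha=\alpha_1+\cdots+\alpha_n$ in type $A_n$, with $n\ge4$. For a graded algebra $R$ generated in degree $1$, put
\[ b(R)=\dim\op{Tor}_2^{\op{Sym}R_1}(R,\CC)_4.\]
This number does not change when we divide $R$ by a nonzerodivisor of degree $1$. It is therefore enough to show that $b(\CC[Z^\alpha])<b(H^\bullet(X_\alpha,\CC))$.

Let $S$ be the polynomial ring in a variable $w_1$ and variables $y_{ij}$, for $1\le i,j\le n$ with $i\le j+1$. Define two ideals of $S$ by
\[ J=(y_{ij}y_{kl}-y_{il}y_{kj}),\qquad J_0=(y_{ij}y_{kl}),\]
where in both cases the indices satisfy $i<k\le j+1$ and $j<l$. For the lexicographic order that reads the matrix $(y_{ij})$ row by row, we have $J_0\subseteq\op{in}(J)$.

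For $i\le j$ and $(i,j)\ne(1,n)$, associate with $y_{ij}$ the diagonal $\{i-1,j+1\}$ of a polygon with vertices $0,\ldots,n+1$. The generators of $J_0$ are the pairs of crossing diagonals. So $S/J_0$ is the Stanley--Reisner ring of the simplicial complex dual to the associahedron, with the $n+1$ variables $w_1$, $y_{1n}$ and $y_{i+1,i}$ adjoined.

The variety $X_\alpha$ is the toric variety of the associahedron; see \cite{Esc} and \cite[Example 6.2]{Lab}. By the standard presentation of the cohomology of a smooth projective toric variety \cite[\S12.4]{CLS}, $H^\bullet(X_\alpha,\CC)$ is the quotient of $S/J_0$ by a regular sequence of $2n$ linear forms. In particular, $b(H^\bullet(X_\alpha,\CC))=b(S/J_0)$. By Theorem \ref{thm:typeA}, the Hilbert series of $S/J_0$ is $H_\alpha/(1-q)^{2n}=\J_\alpha$.

\begin{lemma}\label{lem:ladder}
We have $\CC[Z^\alpha]\cong S/J$ and $\op{in}(J)=J_0$.
\end{lemma}

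\begin{proof}
Write $\phi_i(u)=v_i+u\psi_i$ with $\psi_i\in\bigwedge^i\CC^{n+1}$. The coordinates of the $\psi_i$ generate $\CC[Z^\alpha]$, so this ring is generated in degree $1$. Let $-w_i$ be the coefficient of $e_1\wedge\cdots\wedge e_i$ in $\psi_i$. For $i\le j$, let $y_{ij}$ be the coefficient of $e_1\wedge\cdots\wedge e_{i-1}\wedge e_{j+1}$. Put $y_{i+1,i}=w_i-w_{i+1}$. This defines a homomorphism $S\to\CC[Z^\alpha]$.

Let $z=u^{-1}$. There is a unique lower unitriangular matrix $\nu(z)$ with $z\phi_i=(z-w_i)\nu(z)v_i$ for all $i$. Its entry in position $(j+1,i)$ is $y_{ij}/(z-w_i)$. For $j>i$, its minor in rows $1,\ldots,i-1,i+1,j+1$ and columns $1,\ldots,i+1$ is
\[ \frac{y_{ii}\,y_{i+1,j}}{(z-w_i)(z-w_{i+1})}-\frac{y_{ij}}{z-w_i}.\]
This minor can have a pole only at $w_{i+1}$. The $w_i$ are distinct on a dense open subset of $Z^\alpha$, since they belong to a system of parameters. On that subset, taking the residue at $w_i$ gives $y_{ii}y_{i+1,j}=y_{i+1,i}y_{ij}$, and hence
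\begin{equation}\label{eq:rankone}
y_{ij}=\frac{y_{ii}\,y_{i+1,i+1}\cdots y_{jj}}{(w_i-w_{i+1})\cdots(w_{j-1}-w_j)}\qquad(i\le j).
\end{equation}
A point of this subset is thus determined by the $2n$ functions $w_i$ and $y_{ii}$. As $\dim Z^\alpha=2n$, they are algebraically independent, and no $y_{ij}$ vanishes identically. By \eqref{eq:rankone}, we have $y_{ij}=s_it_j$ for all $i\le j+1$, where
\[ s_i=\prod_{k<i}\frac{y_{k+1,k}}{y_{kk}},\qquad t_j=\frac{y_{jj}}{s_j}.\]
So $J$ maps to zero.

For $i\le j$, the $y_{ij}$ have distinct nonzero weights under the maximal torus of $G$, and the $w_i$ have weight zero. Hence $S_1\to\CC[Z^\alpha]_1$ is injective. Both spaces have the same dimension, because $S/J_0$ has Hilbert series $\J_\alpha$. So $S/J\to\CC[Z^\alpha]$ is surjective. Coefficientwise, we now have
\[ \J_\alpha\le\op{Hilb}(S/J)=\op{Hilb}(S/\op{in}(J))\le\op{Hilb}(S/J_0)=\J_\alpha,\]
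and equality throughout proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no-iso}]
Refine the grading of $S$ by recording the row and column indices of the $y_{ij}$. Both ideals are homogeneous for this grading. In each multidegree, $\op{Tor}_2^S(S/J,\CC)$ has dimension at most that of $\op{Tor}_2^S(S/J_0,\CC)$, by Lemma \ref{lem:ladder} and semicontinuity \cite[Theorem 8.29]{MS}. We show that the inequality is strict in the multidegree of $y_{22}y_{33}y_{13}y_{24}$.

The only generators of $J_0$ in these four variables are $y_{22}y_{33}$ and $y_{13}y_{24}$. The corresponding induced subcomplex is therefore a $4$-cycle. By Hochster's formula \cite[Corollary 5.12]{MS}, $\op{Tor}_2^S(S/J_0,\CC)$ is nonzero in this multidegree.

For $S/J$, the Koszul complex in this multidegree involves only the variables in rows $1,2,3$ and columns $2,3,4$. These form a full $3\times3$ matrix, and the generators of $J$ that involve only these variables are its $2\times2$ minors. The first syzygies of these minors are generated by linear ones \cite{GN}. So $\op{Tor}_2^S(S/J,\CC)$ vanishes in this multidegree.

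It follows that $b(\CC[Z^\alpha])<b(H^\bullet(X_\alpha,\CC))$. Every algebra considered in the theorem is a quotient of $\CC[Z^\alpha]$ by a regular sequence of linear forms, so its invariant $b$ equals $b(\CC[Z^\alpha])$.
\end{proof}

\section{Conclusion and open problems}

Theorem \ref{thm:no-iso} rules out an isomorphism, but its proof suggests a replacement. The $2n$ linear forms that cut $H^\bullet(X_\alpha,\CC)$ out of $S/J_0$ include $w_1$ and the $y_{i+1,i}$, and they remain a regular sequence on nearby fibers of the Gr\"obner degeneration. So, for the highest root, $H^\bullet(X_\alpha,\CC)$ is a flat limit of quotients of $\CC[Z^\alpha_0]$ by regular sequences. We do not know whether $H^\bullet(X_\alpha,\CC)$ or $H^\bullet(Y_\alpha,\CC)$ is such a limit for every $\alpha$.

In the non-simply laced types, Theorem \ref{thm:positivity} shows that the traces in Theorem \ref{thm:folding} are nonnegative, but we have no subtraction-free formula for them. A combinatorial basis of $\CC[Z_0^\alpha]/(f_{i,j})$ would provide one. In types D and E, it would also be good to have a version of Corollary \ref{cor:formula} that involves only Gaussian binomial coefficients, as Labelle's formula does in type A.

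Finally, $X_\alpha$ compactifies the space of representations of the linearly oriented quiver, and $Y_\alpha$ compactifies that of a bipartite quiver. The expectation \eqref{eq:hom} does not depend on an orientation. This raises the question of whether every orientation of a Dynkin diagram has a natural smooth compactification of its representation space with Poincar\'e polynomial $H_\alpha(t^2)$.

\end{document}
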